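\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\I}{\mathcal I^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dp}{\Delta^+}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\title[$ad$-nilpotent $\bb$-ideals and paths in a strip]
{Enumeration of $ad$-nilpotent $\bb$-ideals\\ by paths in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Krattenthaler, Orsina and Papi for the
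generating functions of $ad$-nilpotent ideals of a Borel subalgebra with given
class of nilpotence in types $B$, $C$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that, for the symplectic and orthogonal Lie algebras,
counting $ad$-nilpotent ideals of a Borel subalgebra by class of nilpotence
amounts to counting paths in a strip.

We work in the following setting. Let $\g$ be a complex simple Lie algebra of
rank $n$, and let $\bb=\hh\oplus\nn$ be a Borel subalgebra with Cartan
subalgebra $\hh$ and nilradical $\nn$. Write $\Delta\supset\Dp$ for the roots and
the positive roots, $\al_1,\dots,\al_n$ for the simple roots, and $\theta$ for
the highest root. The set $\I$ of \emph{$ad$-nilpotent ideals} consists of the
ideals of $\bb$ contained in $\nn$. They are the sums
$\bigoplus_{\al\in\Phi}\g_\al$ with $\Phi$ a dual order ideal of $\Dp$. For
$\ii\in\I$ put $\ii^1=\ii$ and $\ii^{m+1}=[\ii,\ii^m]$. The \emph{class of
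nilpotence} $n(\ii)$ is the number of nonzero terms of this series.

Peterson discovered that exactly $2^n$ ideals have class at most $1$ (see
\cite{K}). In type $A$, Andrews, Krattenthaler, Orsina and Papi \cite{AKOP} gave
a bijection between ideals of class $K$ and Dyck paths of height $K+1$. For types
$B$, $C$ and $D$, the main result of Krattenthaler, Orsina and Papi \cite{KOP}
expresses the generating function for ideals of given class in terms of Chebyshev
polynomials. Their proof, the only one we know of, encodes an ideal by a shifted
diagram and finds its class by following broken rays. In each of the types $B$
and $D$ it distinguishes seven configurations of two rays and evaluates a
multiple sum for each of them.

We use instead the encoding of ideals by lattice points of a simplex, due to
Cellini and Papi \cite{CP1,CP2}. In this encoding, the ideal attached to a point
$\mu$ has class at most $h$ exactly when
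\[
-h\le\al(\mu)\le h+1\qquad\text{for all }\al\in\Dp .
\]
We read the coordinates of $\mu$ as the heights of the up-steps of a path. In
type $C$ the inequalities say that the path stays in a strip. Our main
observation (Lemma~\ref{lem:adm}) is that in types $B$ and $D$ they say almost
the same: the path stays in a strip, except that it may step outside once.
Cutting the path there gives the generating function as a sum of two terms. No
multiple sums occur, and one count serves both orthogonal types.

Reading coroot lattice points as paths is not new. Sulzgruber and Thiel \cite{ST}
use such ``area vectors'' to describe their zeta maps in types $B$, $C$ and $D$,
which are analogues of the bijection of \cite{AKOP}. For $h=1$ the inequalities
above go back to Peterson's argument \cite{K}. A different criterion for the
class, in terms of antichains, is due to Chari, Dolbin and Ridenour \cite{CDR}.

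The formulas are stated in Section~2. Section~3 contains the encoding, with a
complete proof, so that we assume only textbook facts on root systems and affine
Weyl groups. Section~4 recalls the generating function for paths in a strip.
Sections~5, 6 and 7 treat types $C$, $B$ and $D$. We do not discuss the
supplementary results of \cite{KOP}, such as the multiple sums in type $C$ (one
of which also records the dimension) or the computer tables for the exceptional
types.

\section{The generating functions in types $B$, $C$ and $D$}

Put $z=\sqrt x$. For $p\in\Z$ let $U_p=\sin((p+1)t)/\sin t$, where
$2\cos t=1/z$. For $p\ge0$ this is the $p$th Chebyshev polynomial of the second
kind evaluated at $1/(2\sqrt x)$, written $\tilde U_p$ in \cite{KOP}. We have
$U_{-1}=0$, $U_0=1$, $U_1=1/z$ and $U_1U_p=U_{p-1}+U_{p+1}$. The addition
formulas for sine and cosine give
\begin{align}
U_pU_q-U_{p-1}U_{q-1}&=U_{p+q},\label{U1}\\
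U_pU_q-U_{p-1}U_{q+1}&=U_{q-p},\label{U2}\\
(U_p-U_{p-2})\,U_q&=U_{q+p}+U_{q-p}.\label{U3}
\end{align}

Let $\beta_n(K)$, $\gamma_n(K)$, $\delta_n(K)$ be the numbers of ideals in $\I$
of class $K$ in types $B_n$, $C_n$, $D_n$, and let $\beta_n^\le(h)$,
$\gamma_n^\le(h)$, $\delta_n^\le(h)$ count those of class at most $h$. In small
rank we take $B_1=C_1=A_1$ and $D_2=A_1\times A_1$, while $C_0$ and $D_1$ have
only the zero ideal.

We start with type $C$, where the result is \cite[Theorem~C.2]{KOP}.

\begin{thmC}
For $h\ge0$,
\[
\sum_{n\ge0}\gamma^\le_n(h)x^n
=\frac{1}{\sqrt x\,U_{h+2}}\sum_{i=0}^{\lceil h/2\rceil}U_{h+1-2i}.
\]
\end{thmC}

For the orthogonal types we need series $P_h^e$, where $h\ge0$ and the
superscript $e$ is $0$ or $1$:
\begin{equation}\label{P}
\begin{aligned}
P^e_{2k}&=\frac{U_kU_{k+1-e}}{z\,U_{2k+2}}
          +\frac{U_{k-1}U_{k+e}}{U_{2k+1}U_{2k+2}},\\
P^e_{2k-1}&=\frac{U_{k-1}U_{k+1-e}}{z\,U_{2k+1}}
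          +\frac{U_{k+1}U_{k-e}}{U_{2k}U_{2k+1}}.
\end{aligned}
\end{equation}
In each of the next two theorems, the first formula is what the paths give
directly. The second, obtained by subtraction, is Theorem~B.1, respectively
Theorem~D.1, of \cite{KOP}.

\begin{thmB}
For $h\ge0$,
\begin{equation}\label{Bcum}
1+\sum_{n\ge1}\beta^\le_n(h)x^n=P^0_h .
\end{equation}
For $K\ge0$, the series $\sum_{n\ge1}\beta_n(K)x^n$ equals
\begin{equation}\label{Bex}
\begin{cases}
\dfrac{U_{2k}+U_kU_{k+1}U_{2k-1}}{\sqrt x\,U_{2k}U_{2k+1}U_{2k+2}}
 &\text{if }K=2k,\\[3ex]
\dfrac{U_{2k}+U_{k+1}^2U_{2k-2}+U_{k-1}^2U_{2k-2}+U_2}{U_{2k-1}U_{2k}U_{2k+1}}
 &\text{if }K=2k-1.
\end{cases}
\end{equation}
\end{thmB}

\begin{thmD}
For $h\ge0$,
\begin{equation}\label{Dcum}
\sum_{n\ge1}\delta^\le_n(h)x^n=2\sqrt x\,P^1_h-xP^0_h .
\end{equation}
The series $\sum_{n\ge1}\delta_n(K)x^n$ equals $x/(1-x)$ if $K=0$. If $K=2k>0$ it
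equals
\begin{equation}\label{Dev}
x\cdot\frac{2-U_{2k}+2U_{2k+2}+3U_kU_{k+1}U_{2k-1}}
{\sqrt x\,U_{2k}U_{2k+1}U_{2k+2}},
\end{equation}
and if $K=2k-1$ it equals
\begin{equation}\label{Dodd}
x\cdot\frac{2U_{2k+2}+U_{2k}-3U_{2k-2}+U_kU_{k+1}U_{2k-1}+4U_k^2U_{2k-2}
+U_{k-1}U_kU_{2k-3}+2}{U_{2k-1}U_{2k}U_{2k+1}}.
\end{equation}
\end{thmD}

\begin{remark}
The leading factor $x$ in \eqref{Dev} and \eqref{Dodd} is missing from
Theorem~D.1 in the arXiv version of \cite{KOP}, although it is present in
Corollary~D.2 there. This is a misprint: without it, the case $K=1$ would give
$2^{n+1}-1$ nonzero Abelian ideals instead of Peterson's $2^n-1$.
\end{remark}

\section{$ad$-nilpotent ideals and lattice points}

In this section $\g$ is of any type. Let $Q^\vee\subset\hh$ be the coroot lattice
and $V$ its real span, so that roots are linear forms on $V$. The hyperplanes
$\al=m$ ($\al\in\Delta$, $m\in\Z$) cut $V$ into open simplices, the
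\emph{alcoves}. One of them is
\[
A=\{\al_1>0,\ \dots,\ \al_n>0,\ 1-\theta>0\}.
\]
An alcove is \emph{dominant} if all positive roots are positive on it. The affine
Weyl group $\widehat W=Q^\vee\rtimes W$ permutes the functions $\al-m$ and acts
simply transitively on the alcoves. The stabilizer of $0$ is the Weyl group $W$,
which acts simply transitively on the chambers (see \cite[Chapters~1 and 4]{Hu}).

Our aim is the following proposition. Up to sign, the bijection in it is that of
\cite[Proposition~3]{CP2}.

\begin{proposition}\label{prop}
There is a bijection $\ii\mapsto\mu$ from $\I$ to
\[
\Sigma=\{\mu\in Q^\vee:\ \al_j(\mu)\ge-1\text{ for }1\le j\le n,\ \
\theta(\mu)\le2\}
\]
such that, for each $h\ge0$, we have $n(\ii)\le h$ if and only if
\begin{equation}\label{class}
-h\le\al(\mu)\le h+1\qquad\text{for all }\al\in\Dp .
\end{equation}
\end{proposition}

An alcove $C$ is determined by the integers $r_C(\al)=\lfloor\al(y)\rfloor$,
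where $y\in C$ and $\al\in\Delta$. Crossing a wall $\al=m$ of $C$ changes
$r_C(\al)$ and $r_C(-\al)$ by one and leaves the other values unchanged. The next
lemma is Shi's criterion \cite{Sh1}.

\begin{lemma}\label{lem:shi}
Let $r:\Delta\to\Z$ satisfy $r(\al)+r(-\al)=-1$ for all $\al$, and
$r(\al)+r(\beta)+r(\gamma)\le-1$ whenever $\al+\beta+\gamma=0$. Then $r=r_C$ for
some alcove $C$.
\end{lemma}

\begin{proof}
Choose $C$ so that $\sum_\al|r(\al)-r_C(\al)|$ is minimal. If $w\in\widehat W$ is
the map $y\mapsto vy+\lambda$, then replacing $C$ by $wC$ and $r(\al)$ by
$r(v^{-1}\al)+\al(\lambda)$ affects neither this sum nor the hypotheses. So we
may assume $C=A$, and then $r_C$ vanishes on $\Dp$. Now $r(\al_j)\ge0$ and
$r(\theta)\le0$, for otherwise crossing the wall $\al_j=0$ or $\theta=1$ would
decrease the sum.

The hypotheses give $r(\al+\beta)\ge r(\al)+r(\beta)$ whenever $\al$, $\beta$,
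$\al+\beta$ are roots. Every $\al\in\Dp$ lies on a chain of roots that leads from
a simple root to $\theta$ by adding one simple root at a time. Hence
$0\le r(\al)\le r(\theta)\le0$, and $r=r_A$.
\end{proof}

For $\ii\in\I$ and $\al\in\Dp$, let $r_\ii(\al)$ be the number of $m\ge1$ with
$\g_\al\subseteq\ii^m$. Thus $n(\ii)=\max_\al r_\ii(\al)$. The following alcove
was constructed in \cite{CP1}. It is the minimal alcove of a sign type in the
sense of Shi \cite{Sh2}.

\begin{lemma}\label{lem:alc}
For each $\ii\in\I$ there is a dominant alcove $C_\ii$ with $r_{C_\ii}=r_\ii$ on
$\Dp$.
\end{lemma}

\begin{proof}
Put $F^0=\bb$ and, for $m\ge1$, put $F^m=\ii^m$ and $F^{-m}=(\ii^m)^\perp$, the
orthogonal space for the Killing form $\kappa$. This is a decreasing chain of
$\bb$-submodules of $\g$. For $\al\in\Delta$ let
$r(\al)=\max\{m:\g_\al\subseteq F^m\}$. If $\al\in\Dp$, then $r(\al)=r_\ii(\al)$.
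Moreover, $\g_{-\al}\subseteq F^{-m}$ exactly when $m>r(\al)$, so that
$r(-\al)=-1-r(\al)$.

We claim that $[\ii,F^q]\subseteq F^{q+1}$ for all $q\in\Z$. This is clear for
$q\ge0$. For $m\ge1$, invariance of $\kappa$ gives
\[
\kappa([\ii,F^{-m}],F^{m-1})=\kappa(F^{-m},[\ii,F^{m-1}])=0,
\]
so $[\ii,F^{-m}]\subseteq(F^{m-1})^\perp\subseteq F^{1-m}$. (For $m=1$ use
$\bb^\perp=\nn$.) By the Jacobi identity and induction on $p$, it follows that
$[F^p,F^q]\subseteq F^{p+q}$ for all $p\ge0$ and $q\in\Z$.

If three roots satisfy $\al+\beta+\gamma=0$, then one of them, say $\al$, is
positive. Hence $\g_{-\gamma}=[\g_\al,\g_\beta]\subseteq F^{r(\al)+r(\beta)}$,
that is, $-1-r(\gamma)\ge r(\al)+r(\beta)$. Lemma~\ref{lem:shi} now provides the
alcove, which is dominant because $r_\ii\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
A dominant alcove $C$ defines an ideal $\ii(C)\in\I$, the sum of the $\g_\al$
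with $\al>1$ on $C$. Clearly $\ii(C_\ii)=\ii$. If $\g_\al\subseteq\ii(C)^m$, then
$\al$ is a sum of $m$ roots that exceed $1$ on $C$. Therefore
\begin{equation}\label{min}
r_C\ge r_{\ii(C)}\quad\text{on }\Dp .
\end{equation}

Call a wall $\al=m$ of a dominant alcove $C$ \emph{high} if $m\ge2$ and $\al>m$
on $C$; the root $\al$ is then positive. We claim that the $C_\ii$ are exactly
the dominant alcoves without high walls. Indeed, crossing a high wall of $C_\ii$
would lead to a dominant alcove $C$ with $\ii(C)=\ii$ and $r_C(\al)<r_\ii(\al)$,
contrary to \eqref{min}. Conversely, let $C$ be dominant, put $\ii=\ii(C)$, and
suppose that $C\ne C_\ii$. Some wall $\al=m$ of $C$, with $\al\in\Dp$, separates
$C$ from $C_\ii$. By \eqref{min} we have $\al>m$ on $C$. Also $m\ge2$, because
both alcoves are dominant and define the same ideal. So this wall is high.

For $\mu\in Q^\vee$, the elements $w\in\widehat W$ with $w(\mu)=0$ form a coset
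$Ww$, and exactly one of them makes $wA$ dominant. Hence
$wA\mapsto\mu=w^{-1}(0)$ is a bijection from the dominant alcoves to $Q^\vee$.
The alcove $wA$ is defined by the inequalities $f\circ w^{-1}>0$, where $f$ runs
through $\al_1,\dots,\al_n,1-\theta$. Writing $f\circ w^{-1}=\al-m$ and
evaluating at $0$, we find $m=-f(\mu)$. Thus $wA$ has no high wall if and only if
$f(\mu)\ge-1$ for all these $f$, that is, $\mu\in\Sigma$. This gives the
bijection.

Finally, let $C_\ii=wA$ and $y\in A$. Then $n(\ii)\le h$ means that
$|\al(wy)|<h+1$ for all roots $\al$. We have $wy=v(y-\mu)$ for some $v\in W$, and
$v$ permutes the roots. So the condition is that $|\al(y)-\al(\mu)|<h+1$ for all
$\al\in\Dp$. Since $0<\al(y)<1$ and $\al(\mu)\in\Z$, this is \eqref{class}.
\end{proof}

\section{Paths in a strip}

A \emph{path} is a finite walk on $\Z$ with up-steps $+1$ and down-steps $-1$. We
give it the weight $z^{\ell}$, where $\ell$ is its number of steps. A path from
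$s$ to $t$ with $n$ up-steps has weight $x^nz^{s-t}$. We identify it with the
vector $(\mu_1,\dots,\mu_n)$ of the heights at which its successive up-steps
start. For $n\ge1$, the vectors that occur are the $\mu\in\Z^n$ with
\begin{equation}\label{path}
\mu_1\le s,\qquad \mu_{i+1}\le\mu_i+1\quad(1\le i<n),\qquad \mu_n\ge t-1 .
\end{equation}

We need one classical formula (cf.\ \cite[Section~4.7]{St}). For
$c\le s\le t\le d$, the paths from $s$ to $t$ that stay in $[c,d]$ have total
weight
\begin{equation}\label{strip}
\frac{U_{s-c}\,U_{d-t}}{z\,U_{d-c+1}},
\end{equation}
and so do those from $t$ to $s$. Indeed, this weight is the $(s,t)$ entry of
$(I-zJ)^{-1}$, where $J$ is the adjacency matrix of the path graph on
$c,c+1,\dots,d$. For a path graph with $m$ vertices, the three-term recurrence
gives $\det(I-zJ)=z^mU_m$. The relevant cofactor is
$z^{t-s}\cdot z^{s-c}U_{s-c}\cdot z^{d-t}U_{d-t}$, and Cramer's rule yields
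\eqref{strip}.

From now on we use standard coordinates $\ep_1,\dots,\ep_n$ on $V$ and write
$\mu_i=\ep_i(\mu)$. In all three types $\al_i=\ep_i-\ep_{i+1}$ for $i<n$, so the
conditions $\al_i(\mu)\ge-1$ for $i<n$ are the middle inequalities in
\eqref{path}. Given $h\ge0$, we put
\[
a=\lceil h/2\rceil,\qquad b=\lfloor h/2\rfloor+1,\qquad\text{so that }a+b=h+1 .
\]

\section{Proof in type $C$}

\begin{proof}[Proof of Theorem C]
The positive roots are the $2\ep_i$ and the $\ep_i\pm\ep_j$ with $i<j$. We have
$\al_n=2\ep_n$, $\theta=2\ep_1$ and $Q^\vee=\Z^n$. By \eqref{path}, $\Sigma$ is
the set of paths from $1$ to $1$ with $n$ up-steps.

For the roots $2\ep_i$, condition \eqref{class} says that $1-b\le\mu_i\le a$.
This implies \eqref{class} for the other roots, because $\mu_i+\mu_j$ is the mean
of $2\mu_i$ and $2\mu_j$, and $|\mu_i-\mu_j|\le h$. So the ideals of class at
most $h$ correspond to the paths that stay in $[1-b,a+1]$. By \eqref{strip},
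their generating function is $U_aU_b/(zU_{h+2})$. Iterating \eqref{U1} gives
$U_aU_b=\sum_{i=0}^aU_{h+1-2i}$.
\end{proof}

\section{Proof in type $B$}

Call a vector $\mu\in\Z^n$, or the corresponding path, \emph{$h$-admissible} if
all the numbers $\mu_i$ and $\mu_i\pm\mu_j$ ($i<j$) lie in $[-h,h+1]$. This is
condition \eqref{class} in type $B_n$.

\begin{lemma}\label{lem:adm}
For $h\ge0$ and $e\in\{0,1\}$, the $h$-admissible paths from $0$ to $e$ have
total weight $P^e_h$.
\end{lemma}

\begin{proof}
If $h=0$, then $\mu_1\le0$ and admissibility force all entries to vanish. The
total weight is $z^e/(1-x)=P_0^e$. Let $h\ge1$, so that $a,b\ge1$.

A path that rises above $b+1$ has up-steps starting at $b$ and at $b+1$, and
$2b+1>h+1$. A path that falls below $-a$ must come back to $e$, so it has
up-steps starting at $-a-1$ and at $-a$, and $-2a-1<-h$. Hence an admissible path
stays in $[-a,b+1]$. Equivalently, $-a\le\mu_i\le b$ for all $i$.

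Assume these bounds. Then the entries lie in $[-h,h+1]$, their differences in
$[-h-1,h+1]$, and their sums in $[-2a,2b]$. The last interval is $[-h,h+2]$ for
even $h$ and $[-h-1,h+1]$ for odd $h$. So admissibility can fail only through a
pair $(\mu_i,\mu_j)$, $i<j$, equal to $(-a,b)$, to $(b,b)$ with $h$ even, or to
$(-a,-a)$ with $h$ odd. Entries $b$ mark the visits of the path to the top $b+1$
of the strip, and entries $-a$ mark its visits to the bottom $-a$. We conclude:

\smallskip
\begin{quote}\itshape
A path is $h$-admissible if and only if it stays in $[-a,b+1]$, never visits the
top after the bottom, and makes at most one visit to the top (for even $h$) or to
the bottom (for odd $h$).
\end{quote}
\smallskip

Let $h=2k$. An admissible path either stays in $[-k,k+1]$, or consists of a path
from $0$ to $k+1$ in $[1-k,k+1]$, an up-step, a down-step, and a path from $k+1$
to $e$ in $[-k,k+1]$. By \eqref{strip} the total weight is
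\[
\frac{U_kU_{k+1-e}}{zU_{2k+2}}
+\frac{U_{k-1}}{zU_{2k+1}}\cdot z^2\cdot\frac{U_{k+e}}{zU_{2k+2}}=P^e_{2k}.
\]

Let $h=2k-1$. An admissible path either stays in $[1-k,k+1]$, or consists of a
path from $0$ to $1-k$ in $[1-k,k+1]$, a down-step, an up-step, and a path from
$1-k$ to $e$ in $[1-k,k]$. The total weight is
\[
\frac{U_{k-1}U_{k+1-e}}{zU_{2k+1}}
+\frac{U_{k+1}}{zU_{2k+1}}\cdot z^2\cdot\frac{U_{k-e}}{zU_{2k}}=P^e_{2k-1}.
\qedhere
\]
\end{proof}

Let $p^e_n(h)$ be the number of $h$-admissible paths from $0$ to $e$ with $n$
up-steps. The lemma says that
\begin{equation}\label{pgf}
\sum_{n\ge0}p^e_n(h)x^n=z^eP^e_h .
\end{equation}

\begin{proof}[Proof of Theorem B]
Let $n\ge2$. Here $\al_n=\ep_n$, $\theta=\ep_1+\ep_2$, and $Q^\vee$ consists of
the integer vectors with even coordinate sum. By Proposition~\ref{prop},
$\beta_n^\le(h)$ is the number of vectors with even sum in the set $S$ of
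$h$-admissible $\mu\in\Z^n$ satisfying
\[
\mu_1+\mu_2\le2,\qquad\mu_{i+1}\le\mu_i+1\quad(1\le i<n),\qquad\al_n(\mu)\ge-1 .
\]

We remove the parity condition by a familiar device, a symmetry of the alcove $A$
(cf.\ \cite[Lemma~1]{CP2}). Consider the involution that replaces $\mu_1$ by
$1-\mu_1$. It exchanges the inequalities $\mu_1+\mu_2\le2$ and
$\mu_2\le\mu_1+1$, and the other displayed inequalities do not involve $\mu_1$.
It preserves admissibility, because it sends $\mu_1\pm\mu_j$ to
$1-(\mu_1\mp\mu_j)$ and $[-h,h+1]$ is symmetric about $1/2$. So it splits $S$
into pairs. Each pair contains exactly one vector with even sum, and exactly one
with $\mu_1\le0$. We may therefore count the vectors in $S$ with $\mu_1\le0$. For
these, $\mu_1+\mu_2\le2$ follows from $\mu_2\le\mu_1+1$. We are left with the
$h$-admissible $\mu\in\Z^n$ such that
\begin{equation}\label{reduced}
\mu_1\le0,\qquad\mu_{i+1}\le\mu_i+1\quad(1\le i<n),\qquad\al_n(\mu)\ge-1 .
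\end{equation}

By \eqref{path}, these are the admissible paths from $0$ to $0$. Thus
$\beta^\le_n(h)=p^0_n(h)$. This also holds for $n=1$, where the paths $(0)$ and
$(-1)$ match the two ideals, of classes $0$ and $1$. Now \eqref{pgf} gives
\eqref{Bcum}.

It remains to subtract. For $K=0$, formula \eqref{Bex} reads $x/(1-x)$, which is
correct. For $K\ge1$ write
\[
P^e_K-P^e_{K-1}=\frac{N^e_K}{U_KU_{K+1}U_{K+2}} .
\]
Combining the two terms of \eqref{P} that contain $1/z=U_1$ by means of
\eqref{U2}, we get
\begin{align}
N^e_{2k}&=U_1U_{k+1}U_{k+1-e}U_{2k}+U_{k-1}U_{k+e}U_{2k}
          -U_{k+1}U_{k-e}U_{2k+2},\label{Nev}\\
N^e_{2k-1}&=U_{k-1+e}\,(U_1U_{k-1}U_{2k-1}-U_{k-2}U_{2k+1})
          +U_{k+1}U_{k-e}U_{2k-1}\notag\\
&=U_1U_kU_{k-1+e}+(U_{k-2}U_{k-1+e}+U_{k+1}U_{k-e})\,U_{2k-1}.\label{Nodd}
\end{align}
The last step uses $U_1U_{k-1}=U_k+U_{k-2}$ and
$U_kU_{2k-1}-U_{k-2}U_{2k+1}=U_1U_k$, which is \eqref{U2} applied twice.

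Now take $e=0$. Applying \eqref{U1} twice gives
$U_{k+1}U_{2k+2}-U_{k-1}U_{2k}=U_1U_{3k+2}$. Using also $U_{k+1}^2=1+U_kU_{k+2}$
and \eqref{U1} once more, we obtain
\begin{equation}\label{N0}
N^0_{2k}=U_1(U_{k+1}^2U_{2k}-U_kU_{3k+2})=U_1(U_{2k}+U_kU_{k+1}U_{2k-1}).
\end{equation}
In \eqref{Nodd} substitute $U_{k-2}U_{2k-1}=U_{k-1}U_{2k-2}-U_{k-1}$ and
$U_kU_{2k-1}=U_{k+1}U_{2k-2}-U_{k-3}$, both cases of \eqref{U2}. The result is
\[
N^0_{2k-1}=(U_{k-1}^2+U_{k+1}^2)\,U_{2k-2}+(U_{k-1}-U_{k-3})\,U_{k+1},
\]
and the last term is $U_{2k}+U_2$ by \eqref{U3}. This proves \eqref{Bex}.
\end{proof}

\section{Proof in type $D$}

\begin{proof}[Proof of Theorem D]
Let $n\ge3$. The positive roots are the $\ep_i\pm\ep_j$ with $i<j$, and
$\al_n=\ep_{n-1}+\ep_n$, while $\theta$ and $Q^\vee$ are as in type $B$. If both
numbers $\mu_i\pm\mu_j$ lie in $[-h,h+1]$, then so do the integers $\mu_i$ and
$\mu_j$, as one sees by adding and subtracting. Hence \eqref{class} again means
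that $\mu$ is $h$-admissible. Since $\al_n(\mu)$ does not involve $\mu_1$, the
involution of Section~6 shows that $\delta^\le_n(h)$ counts the $h$-admissible
solutions of \eqref{reduced}.

The inequalities in \eqref{reduced} that involve $\mu_n$ now say
$|\mu_n|\le\mu_{n-1}+1$. So the set of admissible solutions is invariant under
$\mu_n\mapsto-\mu_n$. Those with $\mu_n\ge0$ are the admissible paths from $0$ to
$1$. Those with $\mu_n=0$ become, when this entry is deleted, the admissible
paths from $0$ to $0$ with $n-1$ up-steps. Therefore
\begin{equation}\label{Dcount}
\delta_n^\le(h)=2p^1_n(h)-p^0_{n-1}(h),
\end{equation}
a counterpart of \cite[(4.1) and Proposition~4.4]{KOP}.

For $n=1,2$, the paths from $0$ to $1$ are $(0)$ and $(0,0)$, $(0,1)$, $(-1,0)$.
All are $1$-admissible, and only the zero vectors are $0$-admissible. The
right-hand side of \eqref{Dcount} is then $4$ if $n=2$ and $h\ge1$, and $1$
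otherwise, as it should be. Now \eqref{pgf} gives \eqref{Dcum}.

The case $K=0$ is clear. For $K\ge1$, \eqref{Dcum} yields
\[
\sum_{n\ge1}\delta_n(K)x^n=x\cdot\frac{2U_1N^1_K-N^0_K}{U_KU_{K+1}U_{K+2}},
\]
and we only have to write the numerator as in \cite{KOP}.

Let $K=2k$. In \eqref{Nev} we use $U_1U_{2k}=U_{2k-1}+U_{2k+1}$, then \eqref{U2}
twice, and then \eqref{U3}:
\[
N^1_{2k}=U_{k+1}(U_{k+1}-U_{k-1}+2U_kU_{2k-1})
=1+U_{2k+2}+2U_kU_{k+1}U_{2k-1}.
\]
Together with \eqref{N0}, this gives \eqref{Dev}.

Let $K=2k-1$. By \eqref{Nodd} and the three-term recurrence, the numerator is
\[
(U_kU_{k+1}+4U_{k-2}U_{k+1}+U_{k-2}U_{k-1})\,U_{2k-1}
+2U_1^2U_k^2-U_1U_{k-1}U_k .
\]
In the second and third products we substitute, by \eqref{U2},
\begin{align*}
U_{k-2}U_{k+1}U_{2k-1}&=(U_{k-1}U_k-U_1)\,U_{2k-1}
 =U_k^2U_{2k-2}-U_{k-2}U_k-U_{2k}-U_{2k-2},\\
U_{k-2}U_{2k-1}&=U_kU_{2k-3}-U_1U_{k-2}.
\end{align*}
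This produces the three triple products in \eqref{Dodd}, and leaves
\[
2(U_1U_k)^2-(U_1U_{k-1})^2-4U_{k-2}U_k-4U_{2k}-4U_{2k-2}.
\]
By \eqref{U1} and \eqref{U2} we have $U_p^2-U_{p-1}^2=U_{2p}$ and
$U_{p-1}U_{p+1}=U_p^2-1$, whence $(U_1U_p)^2=4U_p^2+U_{2p+2}-U_{2p}-2$. The last
display therefore equals $2U_{2k+2}+U_{2k}-3U_{2k-2}+2$. This proves
\eqref{Dodd}.
\end{proof}

\end{document}
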